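\documentclass[12pt,a4paper]{article}

\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.2em,itemsep=2pt,topsep=3pt,label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\ex}{\mathrm{ex}}

\title{Asymptotically optimal Tur\'an densities of\\ $r$-graphs on $r+1$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_k^r$ be the $r$-uniform hypergraph with $r+1$ vertices and $k$ edges. Its Tur\'an density satisfies $\pi(H_k^r)\le (k-2)/r$. Yang and Zhu showed that this bound is asymptotically sharp when $k/\log r\to\infty$. Pikhurko, Yang and Zhu showed that it is sharp up to a factor $2+o(1)$ whenever $k\to\infty$. We obtain two improvements.
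\begin{itemize}
\item There is an absolute constant $C$ such that, for all $3\le k\le r+1$ and $s=\min\{k-2,r-k+2\}$,
$$0\le \frac{k-2}{r}-\pi(H_k^r)\le \frac{C}{r}\sqrt{s\log(2s)}.$$
In particular, $\pi(H_k^r)=(1+o(1))k/r$ whenever $k\to\infty$, however slowly.
\item For every fixed $t\ge1$, the sequence $r\bigl(1-\pi(H_{r+2-t}^r)\bigr)$ converges. For $t=1$, which is the case of the complete $r$-graph on $r+1$ vertices, the limit is less than $2.1$. The previous best upper bound, due to Gao, Kuang, Pikhurko and Wang, was $4$.
\end{itemize}
\end{abstract}

\medskip
\noindent\textbf{Keywords.} Tur\'an density; Tur\'an system; hypergraph; checksum construction; random matrix

\section{Introduction and main results}

An \emph{$r$-graph} is a family of $r$-element subsets, called edges, of a finite vertex set. Given an $r$-graph $H$, we write $\ex(n,H)$ for the largest size of an $n$-vertex $r$-graph that is \emph{$H$-free}, meaning that it has no subgraph isomorphic to $H$. The \emph{Tur\'an density} of $H$ is $\pi(H)=\lim_{n\to\infty}\ex(n,H)/\binom nr$. For $r=2$ it depends only on the chromatic number of $H$. For $r\ge3$ it is unknown even for the complete $3$-graph on four vertices; see the surveys~\cite{Keevash,Sid95}.

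We study the $r$-graph $H_k^r$ with $r+1$ vertices and $k$ edges, where $3\le k\le r+1$. An $r$-graph is $H_k^r$-free exactly when every set of $r+1$ vertices spans fewer than $k$ edges. The general upper bound
\begin{equation}\label{eq:upper}
\pi(H_k^r)\le\frac{k-2}{r}
\end{equation}
goes back to Sidorenko~\cite{Sid82}; see also~\cite[Section~1]{PYZ}. The question is how close one can come to it.

Sidorenko~\cite{Sid24} introduced a construction on the circle and proved that $\pi(H_3^r)\ge r^{-2}$ for all $r\ge2$. Yang and Zhu~\cite{YZ} showed that $\pi(H_3^r)=r^{-1+o(1)}$. The order of magnitude was then determined by Pikhurko, Yang and Zhu~\cite{PYZ}, who also report an independent proof of $\pi(H_3^r)=\Theta(1/r)$ by Pickhardt.

\begin{theorem}[Pikhurko, Yang and Zhu~\cite{PYZ}]\label{thm:PYZ}
For every fixed $k\ge3$ and $h=\lfloor (k-1)/2\rfloor$,
$$\liminf_{r\to\infty}r\pi(H_k^r)\ge\sup_{\lambda>0}\lambda e^{-\lambda}\sum_{j=0}^{h-1}\frac{\lambda^j}{j!}.$$
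In particular, $\pi(H_3^r)\ge(e^{-1}-o(1))/r$.
\end{theorem}

For growing $k$, Yang and Zhu~\cite{YZ} estimated the density of the circular construction. They obtained the next bound with $128$ in place of $4$, and the smaller constant is from~\cite{PYZ}.

\begin{theorem}[\cite{YZ,PYZ}]\label{thm:circle}
For all $r\ge2$ and $3\le k\le r+1$, with $s=\min\{k-2,r-k+2\}$,
$$\frac{k-2}{r}-\pi(H_k^r)\le\frac4r\left(\sqrt{s\log\frac{er}{s}}+\log\frac{er}{s}\right).$$
\end{theorem}

Theorem~\ref{thm:circle} determines $\pi(H_k^r)$ asymptotically when $k/\log r\to\infty$. If $k\to\infty$ and $k=O(\log r)$, then~\cite{PYZ} gives $\pi(H_k^r)\ge(1/2-o(1))k/r$, which leaves a factor $2$. Our main result closes this gap by removing $r$ from the logarithms.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $r\ge2$ and $3\le k\le r+1$,
$$0\le\frac{k-2}{r}-\pi(H_k^r)\le\frac Cr\sqrt{s\log(2s)},$$
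where $s=\min\{k-2,r-k+2\}$.
\end{theorem}

This improves the error term of Theorem~\ref{thm:circle} by an unbounded factor whenever $r\to\infty$ and $s=r^{o(1)}$. It gives asymptotic formulas at both ends of the range of $k$, with no condition on the rate of growth.

\begin{corollary}\label{cor:asymptotic}
Let $k=k(r)$ satisfy $3\le k\le r+1$, and let $r\to\infty$.
\begin{enumerate}
\item If $k\to\infty$, then $\pi(H_k^r)=(1+o(1))k/r$.
\item If $r-k\to\infty$, then $1-\pi(H_k^r)=(1+o(1))(r-k)/r$.
\end{enumerate}
\end{corollary}

We can say more when $r-k$ is fixed. The best known case is $k=r+1$. Here $1-\pi(H_{r+1}^r)$ is the least asymptotic density of a \emph{Tur\'an $(r+1,r)$-system}, that is, of an $r$-graph with an edge inside every set of $r+1$ vertices. De Caen conjectured that $r(1-\pi(H_{r+1}^r))$ tends to infinity. Pikhurko~\cite{Pik} disproved this with the upper bound $4.911$ for large $r$, and Gao, Kuang, Pikhurko and Wang~\cite{GKPW} proved that $1-\pi(H_{r+1}^r)\le 4/(r+2)$ for every $r$. We nearly halve the constant and show that a limit exists.

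\begin{theorem}\label{thm:top}
For every integer $t\ge1$, the limit
$$\mu_t=\lim_{r\to\infty}r\bigl(1-\pi(H_{r+2-t}^r)\bigr)$$
exists and is at least $t$. Moreover,
\begin{enumerate}
\item $\mu_1<2.1$;
\item $\mu_t\le t+O\bigl(t^{1/4}(\log t)^{3/4}\bigr)$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

These results fall short of the strongest statement one could hope for, namely that $\pi(H_k^r)=(k-2+o(1))/r$ uniformly in $k$. We neither prove nor disprove that statement. In particular, we do not improve the constant $e^{-1}$ for $k=3$, and Pikhurko's question~\cite{Pik} of whether the constant $1$ is attained for $k=r+1$ remains open.

\medskip
\noindent\textbf{Notation.} We write $[N]=\{1,\dots,N\}$, $x_+=\max\{x,0\}$ and $S-u=S\setminus\{u\}$. Logarithms are natural, and the constants implicit in $O(\cdot)$ are absolute. The \emph{density} of an $r$-graph on $[N]$ is its number of edges divided by $\binom Nr$. We use the Chernoff bound in the form
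\begin{equation}\label{eq:chernoff}
\PP(Z\le\lambda-x)\le e^{-x^2/(2\lambda)}\qquad(x\ge0),
\end{equation}
where $Z$ is a binomial or Poisson random variable with mean $\lambda$.

\subsection*{Organization and proof outline}

Section~\ref{sec:few} gives the lower bound needed when $s=k-2$. We divide the vertices into parts and label an $r$-set by a weighted sum of its intersection sizes. Such checksums go back to Kim and Roush~\cite{KR} and Frankl and R\"odl~\cite{FR}, and Yang and Zhu~\cite{YZ} combined one with an auxiliary colouring. When $k=o(\log r)$, almost every $r$-set has some overfull parts, so we cannot discard the sets that have them. Instead we count at most $L\approx k/2$ vertices in each part and collect the others in a single overflow set, much as a hash table uses an overflow area~\cite[Section~6.4]{Knuth}. The key observation is that deleting a vertex from an overfull part removes exactly one element of the overflow, and each element is removed by at most $L+1$ deletions. The overflow is small, so we can handle it with Theorem~\ref{thm:PYZ} at a negligible cost.

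Section~\ref{sec:many} treats $s=r-k+2$ by passing to complements. We assign random vectors to the vertices, so that a long initial segment of each $(r+1)$-set satisfies a linear relation. Random vector labels were used for daisies by Ellis, Ivan and Leader~\cite{EIL}, and zero coordinates of relations appear in the proof of Theorem~\ref{thm:PYZ}. Our new step is to place a smaller Tur\'an system on the set of zero coordinates. If there are too few zeros, we turn to the final segment, as in Pikhurko's recursion~\cite{Pik}. The resulting inequality completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:asymptotic}, and then yields Theorem~\ref{thm:top}.

\section{Results for \texorpdfstring{$H_k^r$}{Hkr} with few edges}\label{sec:few}

By Theorem~\ref{thm:PYZ} and Sidorenko's bound $\pi(H_3^j)\ge j^{-2}$, there is an absolute constant $c_0>0$ such that
\begin{equation}\label{eq:c0}
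\pi(H_3^j)\ge c_0/j\qquad\text{for every } j\ge2.
\end{equation}
We first prove the following estimate and then choose its parameters.

\begin{theorem}\label{thm:overflow}
Let $r,L,B,Q$ be positive integers with $2L+3\le r+1$, and let $X\sim\Bin(r,1/(2B))$. Then
$$\pi(H_{2L+3}^r)\ge\frac{1}{B+2Q-1}\left(1-\frac{2B}{c_0Q}\,\EE(X-L)_+\right).$$
\end{theorem}

We need a colouring for the overflow. It is a partial version of the colouring by randomly permuted copies in~\cite{YZ}.

\begin{lemma}\label{lem:colour}
Let $N>r\ge2$ and $Q\ge1$. There is a random partial colouring $\psi$ of the subsets of $[N]$ of size at most $r$, with colours $0,\dots,Q-1$, that has the following properties.
\begin{enumerate}
\item In every outcome, for each $S\subseteq[N]$ with $|S|\le r+1$, any one colour is given to at most two of the sets $S-v$ with $v\in S$.
\item Each fixed set $F$ with $|F|\le r$ is uncoloured with probability at most $|F|/(c_0Q)$.
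\end{enumerate}
\end{lemma}

\begin{proof}
Give colour $0$ to all sets of size at most $1$. This respects (i), since a set $S$ with $|S|\le2$ has at most two subsets of the form $S-v$.

Let $2\le j\le r$. By the usual averaging argument, $\ex(N,H_3^j)/\binom Nj$ is nonincreasing in $N$. Hence \eqref{eq:c0} provides an $H_3^j$-free $j$-graph on $[N]$ of density at least $c_0/j$. Let $\mathcal I_0,\dots,\mathcal I_{Q-1}$ be its images under $Q$ independent uniformly random permutations of $[N]$. Colour a $j$-set with the least $i$ such that it belongs to $\mathcal I_i$, if there is one. Every colour class is $H_3^j$-free, which gives (i). A fixed $j$-set is uncoloured with probability at most
$(1-c_0/j)^Q\le e^{-c_0Q/j}\le j/(c_0Q)$,
which gives (ii).
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:overflow}]
Let $N>r$ and $M=B+2Q-1$. Put each vertex of $[N]$, independently and uniformly at random, into one of $2B$ parts $V_1,\dots,V_{2B}$. Give $V_b$ the weight
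$$a_b=Q-1+\lceil b/2\rceil.$$
Thus each of the integers $Q,\dots,Q+B-1$ is the weight of exactly two parts.

For $S\subseteq[N]$, define
$$w(S)=\sum_{b=1}^{2B}a_b\min\{|S\cap V_b|,L\}.$$
The \emph{overflow} $F(S)$ is what remains of $S$ after removing, for each $b$, the $\min\{|S\cap V_b|,L\}$ smallest elements of $S\cap V_b$. Take $\psi$ from Lemma~\ref{lem:colour}, independently of the partition. We call an $r$-set $A$ \emph{good} if $F(A)$ is coloured, and in that case we give $A$ the label
$$\sigma(A)=w(A)+\psi(F(A))\pmod M.$$

\begin{claim}\label{cl:good}
Each fixed $r$-set is good with probability at least $1-\frac{2B}{c_0Q}\EE(X-L)_+$.
\end{claim}

\begin{proof}
Fix an $r$-set $A$. We have $|F(A)|=\sum_b(|A\cap V_b|-L)_+$, and each $|A\cap V_b|$ has the distribution of $X$. Hence $\EE|F(A)|=2B\,\EE(X-L)_+$. Conditioning on the partition and using Lemma~\ref{lem:colour}(ii), we see that $A$ fails to be good with probability at most $\EE|F(A)|/(c_0Q)$.
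\end{proof}

\begin{claim}\label{cl:free}
In every outcome, the good $r$-sets with any given label form an $H_{2L+3}^r$-free $r$-graph.
\end{claim}

\begin{proof}
Let $\mathcal F$ be such a family and let $U$ be an $(r+1)$-set. Put $D=\{u\in U:U-u\in\mathcal F\}$. We must show that $|D|\le 2L+2$. Call $u\in U\cap V_b$ \emph{light} if $|U\cap V_b|\le L$, and \emph{heavy} otherwise.

If $u\in V_b$ is light, then
\begin{equation}\label{eq:light}
w(U-u)=w(U)-a_b\quad\text{and}\quad F(U-u)=F(U).
\end{equation}
If $u\in V_b$ is heavy, let $\rho(u)=u$ when $u\in F(U)$, and otherwise let $\rho(u)$ be the $(L+1)$-st smallest element of $U\cap V_b$. In the second case, $\rho(u)$ becomes one of the $L$ smallest elements of its part once $u$ is deleted. So in both cases $\rho(u)\in F(U)$, and
\begin{equation}\label{eq:heavy}
w(U-u)=w(U)\quad\text{and}\quad F(U-u)=F(U)-\rho(u).
\end{equation}
Every element of $F(U)$ has at most $L+1$ preimages under $\rho$.

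Suppose that $D$ contains a light vertex $u\in V_b$ and a heavy vertex $u'$. The sets $U-u$ and $U-u'$ are good and have the same label. By \eqref{eq:light} and \eqref{eq:heavy},
$$a_b-\psi(F(U))+\psi\bigl(F(U)-\rho(u')\bigr)\equiv0\pmod M.$$
The left-hand side is at least $Q-(Q-1)=1$ and at most $(Q+B-1)+(Q-1)=M-1$, a contradiction. Therefore the vertices of $D$ are all light or all heavy.

If they are all light, then \eqref{eq:light} shows that the weights of their parts are congruent modulo $M$, and hence equal. So $D$ meets at most two parts, each of which contains at most $L$ vertices of $U$. Thus $|D|\le2L$.

If they are all heavy, then \eqref{eq:heavy} shows that the colours of the sets $F(U)-\rho(u)$ with $u\in D$ are congruent modulo $M$, and hence equal. By Lemma~\ref{lem:colour}(i), $\rho$ takes at most two values on $D$. Thus $|D|\le2(L+1)$.
\end{proof}

By Claim~\ref{cl:good}, in some outcome the good sets have density at least $1-\frac{2B}{c_0Q}\EE(X-L)_+$. At least a $1/M$ fraction of them share a label, and these form an $H_{2L+3}^r$-free $r$-graph by Claim~\ref{cl:free}. Letting $N\to\infty$ proves the theorem.
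\end{proof}

The next standard estimate shows that a slack of order $\sqrt{L\log L}$ makes the overflow small.

\begin{lemma}\label{lem:excess}
Let $0<\Delta<L$, and let $X$ be a binomial random variable with $\EE X\le L-\Delta$. Then $\EE(X-L)_+\le (L/\Delta)\,e^{-\Delta^2/(2L)}$.
\end{lemma}

\begin{proof}
Let $\theta=-\log(1-\Delta/L)$, so that $\theta\ge\Delta/L+\Delta^2/(2L^2)$. We have
$$\EE e^{\theta X}\le\exp\bigl((L-\Delta)(e^\theta-1)\bigr)=e^\Delta.$$
Since $x_+\le e^{\theta x}/\theta$ for all real $x$, it follows that
$\EE(X-L)_+\le e^{\Delta-\theta L}/\theta\le(L/\Delta)e^{-\Delta^2/(2L)}$.
\end{proof}

\begin{theorem}\label{thm:few}
There is an absolute constant $C_1$ such that $r\pi(H_k^r)\ge k-C_1\sqrt{k\log k}$ for all $3\le k\le r+1$.
\end{theorem}

\begin{proof}
By increasing $C_1$, we may assume that $k$ is larger than a suitable absolute constant. If $r\le k^2$, then the result follows from Theorem~\ref{thm:circle}, because $1\le s\le k$ and $\log(er/s)\le1+2\log k$.

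Let $r>k^2$, and set
$$L=\left\lfloor\frac{k-3}2\right\rfloor,\quad \Delta=2\sqrt{L\log L},\quad B=\left\lceil\frac r{2(L-\Delta)}\right\rceil,\quad Q=\left\lceil\frac B{\sqrt L}\right\rceil.$$
The variable $X$ in Theorem~\ref{thm:overflow} has mean $r/(2B)\le L-\Delta$. Lemma~\ref{lem:excess} gives $\EE(X-L)_+\le(L/\Delta)L^{-2}\le1/L$, and so
$$\frac{2B}{c_0Q}\,\EE(X-L)_+\le\frac2{c_0\sqrt L}.$$
Since $r/(2(L-\Delta))\ge r/k>k$, we also have
$$B+2Q-1\le B\left(1+\frac2{\sqrt L}\right)+1\le\frac r{2(L-\Delta)}\bigl(1+O(L^{-1/2})\bigr).$$
As $k-1\le2L+3\le k$, Theorem~\ref{thm:overflow} now yields
$$r\pi(H_k^r)\ge r\pi(H_{2L+3}^r)\ge2(L-\Delta)\bigl(1-O(L^{-1/2})\bigr)\ge k-O(\sqrt{k\log k}),$$
as required.
\end{proof}

\section{Results for \texorpdfstring{$H_k^r$}{Hkr} with few missing edges}\label{sec:many}

Let $t\ge1$ and $r\ge t-1$. An $r$-graph on $[N]$, where $N>r$, is a \emph{$t$-fold system} if every $(r+1)$-set contains at least $t$ of its edges. Deleting a vertex preserves this property, so by averaging the least density of a $t$-fold system is nondecreasing in $N$. We denote its limit by $\tau_t(r)$. Always $\tau_t(r)\le1$, and taking complements gives
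\begin{equation}\label{eq:complement}
\tau_t(r)=1-\pi(H_{r+2-t}^r)\qquad\text{for } r\ge t+1.
\end{equation}
The results of this section rest on the following recursion.

\begin{theorem}\label{thm:recursion}
Let $q$ be a prime, let $m\ge t\ge1$ and $d\ge t-1$ be integers, and let $Z\sim\Bin(m,1/q)$. Then
$$\tau_t(m+d+1)\le\frac1{q-1}\sum_{i=t-1}^m\PP(Z=i)\,\tau_t(i)+\frac q{q-1}\,\PP(Z\le t-1)\,\tau_t(d).$$
\end{theorem}

We begin with two elementary facts.

\begin{lemma}\label{lem:random}
Let $t\ge1$ and $r\ge t-1$.
\begin{enumerate}
\item For every $N>r$, there is a random $t$-fold system on $[N]$ that contains each fixed $r$-set with probability at most $\tau_t(r)$.
\item $\tau_t(r+1)\le\tau_t(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply a uniformly random permutation of $[N]$ to a smallest $t$-fold system. For (ii), take the $(r+1)$-sets whose $r$ smallest elements form an edge of the system in (i). They have expected density at most $\tau_t(r)$. They form a $t$-fold system, as one sees by considering the $r+1$ smallest elements of an $(r+2)$-set.
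\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:recursion}]
Let $r=m+d+1$ and $N>r$. For each $i$ with $t-1\le i\le r$, take a random $t$-fold system $\mathcal T_i\subseteq\binom{[N]}i$ as in Lemma~\ref{lem:random}(i). Independently of these systems, assign independent uniform vectors $x_v\in\FF_q^m$ to the vertices $v\in[N]$.

A \emph{relation} on a set $S\subseteq[N]$ is a nonzero vector $c\in\FF_q^S$ with $\sum_{v\in S}c_vx_v=0$. Its \emph{zero set} is $\{v\in S:c_v=0\}$. An $(m+1)$-set is \emph{bad} if every relation on it has at most $t-1$ zero coordinates. Let $\mathcal G$ consist of the $r$-sets $A$ that satisfy at least one of the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The set of the $m$ smallest elements of $A$ carries a relation whose zero set belongs to $\mathcal T_i$ for some $i\ge t-1$.
\item The $m+1$ smallest elements of $A$ form a bad set, and the other $d$ elements form an edge of $\mathcal T_d$.
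\end{enumerate}

\begin{claim}\label{cl:cover}
In every outcome, $\mathcal G$ is a $t$-fold system.
\end{claim}

\begin{proof}
Split an $(r+1)$-set $U$ into the set $U'$ of its $m+1$ smallest elements and the set $U''$ of its other $d+1$ elements. There are at least $t$ vertices $u\in U''$ with $U''-u\in\mathcal T_d$. If $U'$ is bad, then $U-u$ satisfies (b) for each of them.

If $U'$ is not bad, it carries a relation $c$ whose zero set $W$ has size at least $t$. There are at least $t$ vertices $u\in W$ with $W-u\in\mathcal T_{|W|-1}$. For each of them, $U'-u$ is the set of the $m$ smallest elements of $U-u$. Since $c_u=0$, the restriction of $c$ to $U'-u$ is a relation, and its zero set is $W-u$. Hence $U-u$ satisfies (a).
\end{proof}

\begin{claim}\label{cl:bad}
Each fixed $(m+1)$-set is bad with probability at most $\frac q{q-1}\PP(Z\le t-1)$.
\end{claim}

\begin{proof}
The vectors assigned to the set are the columns of a uniformly random $m\times(m+1)$ matrix, whose kernel is always nontrivial. Choose $c$ uniformly among the nonzero vectors of this kernel. Right multiplication by an invertible matrix preserves the distribution of the random matrix, and $\mathrm{GL}_{m+1}(\FF_q)$ is transitive on nonzero vectors. Therefore $c$ is uniform on $\FF_q^{m+1}\setminus\{0\}$. If the set is bad, then $c$ has at most $t-1$ zero coordinates. This has probability at most
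$$\frac{\PP\bigl(\Bin(m+1,1/q)\le t-1\bigr)}{1-q^{-m-1}}\le\frac q{q-1}\,\PP(Z\le t-1),$$
which proves the claim.
\end{proof}

Fix an $r$-set $A$, and let $A'$ be the set of its $m$ smallest elements. Let $W\subseteq A'$ have size $i$, where $t-1\le i<m$. Up to scalar multiples, there are $(q-1)^{m-i-1}$ vectors in $\FF_q^{A'}$ with zero set $W$. Each is a relation with probability $q^{-m}$, and independently $W\in\mathcal T_i$ with probability at most $\tau_t(i)$. By the union bound, $A$ satisfies (a) with probability at most
$$\sum_{i=t-1}^{m-1}\binom mi(q-1)^{m-i-1}q^{-m}\,\tau_t(i)\le\frac1{q-1}\sum_{i=t-1}^m\PP(Z=i)\,\tau_t(i).$$
By Claim~\ref{cl:bad} and independence, $A$ satisfies (b) with probability at most $\frac q{q-1}\PP(Z\le t-1)\tau_t(d)$. So in some outcome the density of $\mathcal G$ is at most the sum of these two bounds. The theorem follows from Claim~\ref{cl:cover} by letting $N\to\infty$.
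\end{proof}

Our first application is the counterpart of Theorem~\ref{thm:few}.

\begin{theorem}\label{thm:many}
There is an absolute constant $C_2$ such that $(r+1)\tau_t(r)\le t+C_2\sqrt{t\log(2t)}$ for all $t\ge1$ and $r\ge t-1$.
\end{theorem}

\begin{proof}
Write $f_t(r)=(r+1)\tau_t(r)$. Let $t_0$ be a sufficiently large absolute constant, and suppose first that $t\ge t_0$. Put $\beta=t+10\sqrt{t\log t}$, so that $\beta+8\le2t$. We have
\begin{equation}\label{eq:base}
f_t(r)\le\beta\qquad\text{for } t-1\le r\le t^4.
\end{equation}
Indeed, if $r\le t$, then $f_t(r)\le t+1$. Otherwise we apply \eqref{eq:complement} and Theorem~\ref{thm:circle}, where now $s\le t$ and $\log(er/s)\le1+4\log t$.

We show by induction on $r$ that $f_t(r)\le\beta+8$. By \eqref{eq:base}, we may assume that $r>t^4$. Let $d=\lfloor r/t\rfloor$ and $m=r-d-1$. By Bertrand's postulate, there is a prime $q$ with $m/(4t)\le q\le m/(2t)$. These choices give $t^3\le d<r$ and
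\begin{equation}\label{eq:ratios}
\frac q{q-1}\le1+\frac1t,\qquad\frac{r+1}{m+1}\le1+\frac2t,\qquad\frac{r+1}{d+1}\le t.
\end{equation}
Let $Z\sim\Bin(m,1/q)$ and $Y\sim\Bin(m+1,1/q)$. Since $\EE Z\ge2t$, inequality \eqref{eq:chernoff} gives $\PP(Z\le t-1)\le e^{-t/4}$. Also $\EE Y\le5t$, and hence $\EE Y^2\le30t^2$.

We use the identity $\frac{m+1}q\PP(Z=i)=(i+1)\PP(Y=i+1)$. Applying \eqref{eq:base} for $i\le t^4$ and the bound $f_t(i)\le i+1$ for larger $i$, we obtain
$$\frac{m+1}q\sum_{i=t-1}^m\PP(Z=i)\tau_t(i)=\sum_{i=t-1}^m\PP(Y=i+1)f_t(i)\le\beta+\frac{\EE Y^2}{t^4}\le\beta+1.$$
The induction hypothesis gives $f_t(d)\le2t$. By Theorem~\ref{thm:recursion} and \eqref{eq:ratios},
$$f_t(r)\le\left(1+\frac1t\right)\left(\left(1+\frac2t\right)(\beta+1)+2t^2e^{-t/4}\right)\le\left(1+\frac1t\right)(\beta+6)\le\beta+8.$$
This completes the induction.

Finally, let $t<t_0$. Every $t_0$-fold system is a $t$-fold system, so $f_t(r)\le f_{t_0}(r)\le2t_0$ for $r\ge t_0-1$. For smaller $r$ we have $f_t(r)\le t_0$. These cases are covered by increasing $C_2$.
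\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
The first inequality is \eqref{eq:upper}. If $s=k-2$, then $k\le3s$, and the second inequality follows from Theorem~\ref{thm:few}. If $s=r-k+2$, then \eqref{eq:complement} and Theorem~\ref{thm:many} give
$$\frac{k-2}r-\pi(H_k^r)=\tau_s(r)-\frac sr\le\frac{C_2}r\sqrt{s\log(2s)},$$
as required.
\end{proof}

\begin{proof}[\bfseries Proof of Corollary~\ref{cor:asymptotic}]
The function $x\mapsto\sqrt{x\log(2x)}$ is increasing for $x\ge1$, and it is $o(x)$ as $x\to\infty$. Since $s\le k$, the error in Theorem~\ref{thm:main} is $o(k/r)$ in case (i). Since $s\le r-k+2$, it is $o((r-k)/r)$ in case (ii).
\end{proof}

We now turn to Theorem~\ref{thm:top}. For fixed $t$, the recursion has the following limiting form.

\begin{lemma}\label{lem:poisson}
Fix $t\ge1$ and $\lambda>0$. Let $P$ be a Poisson random variable with mean $\lambda$, and put $\eta=\sqrt{\PP(P\le t-1)}$. Then
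$$\limsup_{r\to\infty}r\tau_t(r)\le\frac\lambda{(1-\eta)^2}\sum_{i\ge t-1}\PP(P=i)\,\tau_t(i).$$
\end{lemma}

\begin{proof}
Note that $0<\eta<1$, and write $a=\lambda\sum_{i\ge t-1}\PP(P=i)\tau_t(i)$. For large $r$, let $d=\lfloor\eta r\rfloor$ and $m=r-d-1$, and let $q$ be the least prime with $q\ge m/\lambda$. The prime number theorem gives $m/q\to\lambda$ as $r\to\infty$. Thus $\Bin(m,1/q)$ converges to $P$ in total variation. Moreover, $r/(q-1)\to\lambda/(1-\eta)$ and $r/d\to1/\eta$. Theorem~\ref{thm:recursion} therefore gives
$$r\tau_t(r)\le\frac a{1-\eta}+o(1)+(\eta+o(1))\,d\tau_t(d).$$
By Theorem~\ref{thm:many}, $\ell=\limsup_{r\to\infty}r\tau_t(r)$ is finite. Since $d\to\infty$, we conclude that $\ell\le a/(1-\eta)+\eta\ell$, that is, $\ell\le a/(1-\eta)^2$.
\end{proof}

For $t=1$ we insert known constructions of small uniformity. The first bound below comes from Tur\'an's three-part construction; see~\cite{Sid95}. The second is due to Giraud~\cite{Giraud} for $j=2$ and to de Caen, Kreher and Wiseman~\cite{dCKW} in general. We include its short proof.

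\begin{lemma}\label{lem:small}
We have $\tau_1(3)\le4/9$, and $\tau_1(2j)\le1/4+4^{-j}$ for every $j\ge1$.
\end{lemma}

\begin{proof}[Proof of the second bound]
Colour the vertices of $[N]$ red or blue independently and uniformly, and join each red--blue pair independently with probability $1/2$. Let $e(S)$ be the number of joined pairs inside $S$. Select a $2j$-set $A$ if both its number of red vertices and $e(A)$ are even. A fixed $A$ is monochromatic with probability $2^{1-2j}$, so it is selected with probability
$$2^{1-2j}+\tfrac12\bigl(\tfrac12-2^{1-2j}\bigr)=\tfrac14+4^{-j}.$$
A $(2j+1)$-set $U$ has exactly one colour class $O$ of odd size. Every joined pair in $U$ has exactly one end in $O$, so $\sum_{u\in O}e(U-u)=(|O|-1)e(U)$ is even. This sum has an odd number of terms, so some term $e(U-u)$ is even. The corresponding set $U-u$ is selected.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:top}]
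By \eqref{eq:complement}, the sequence in the theorem is $r\tau_t(r)$. It is bounded by Theorem~\ref{thm:many}, and its terms are at least $t$ by \eqref{eq:upper}.

We first show that it converges. For $j\ge t$, apply Lemma~\ref{lem:poisson} with $\lambda=j+j^{2/3}$. Put $\delta_j=\exp(-j^{1/3}/4)$. By \eqref{eq:chernoff}, we have $\eta^2\le\PP(P\le j)\le\delta_j$. By Lemma~\ref{lem:random}(ii), we have $\tau_t(i)\le\tau_t(j)$ for $i\ge j$. Hence
$$\limsup_{r\to\infty}r\tau_t(r)\le\frac{1+j^{-1/3}}{(1-\sqrt{\delta_j})^2}\bigl(j\tau_t(j)+j\delta_j\bigr).$$
Taking the lower limit as $j\to\infty$ gives $\limsup_r r\tau_t(r)\le\liminf_j j\tau_t(j)$. So $\mu_t$ exists.

To prove (i), take $t=1$ and $\lambda=11/2$. Then $\eta=e^{-11/4}<0.064$ and $e^{-\lambda}<0.004087$. The second row of the following table comes from Lemmas~\ref{lem:random}(ii) and~\ref{lem:small}, together with $\tau_1(i)\le1$. In the third row, each sum is over the values of $i$ in that column.
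$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
i&0,1&2&3&4,5&6,7&8,9&\ge10\\ \hline
\tau_1(i)-\frac14\le&\frac34&\frac14&\frac7{36}&\frac1{16}&\frac1{64}&\frac1{256}&\frac1{1024}\\
\sum\lambda^i/i!\le&6.5&15.125&27.73&80.07&68.66&33.46&e^\lambda
\end{array}
$$
The products of the entries in the first six columns add up to less than $20.26$. Therefore
$$\sum_{i\ge0}\PP(P=i)\tau_1(i)\le\frac14+20.26\cdot0.004087+\frac1{1024}<0.334,$$
and Lemma~\ref{lem:poisson} gives $\mu_1\le5.5\cdot0.334/0.936^2<2.1$.

To prove (ii), let $t$ be large and take $\lambda=t+4\sqrt{t\log t}\le2t$. By \eqref{eq:chernoff}, we have $\eta\le t^{-2}$. Put $g(x)=\sqrt{x\log(2x+2)}$, which is increasing for $x\ge0$. For every $j\ge t$,
$$j\tau_t(j-1)\le t+1+Cg(j-t).$$
This is clear for $j\le t+1$. For $j\ge t+2$, it follows from \eqref{eq:complement} and Theorem~\ref{thm:main} with $r=j-1$ and $k=j+1-t$, since then $s\le j-t$.

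Let $R=|P-t|$. Using $\lambda\PP(P=j-1)=j\PP(P=j)$, we obtain
$$\lambda\sum_{i\ge t-1}\PP(P=i)\tau_t(i)=\sum_{j\ge t}\PP(P=j)\,j\tau_t(j-1)\le t+1+C\,\EE g(R).$$
We have $\EE R\le(\lambda-t)+\sqrt\lambda=O(\sqrt{t\log t})$. By the Cauchy--Schwarz inequality and the concavity of the logarithm,
$$\EE g(R)\le\sqrt{\EE R\cdot\log(2\EE R+2)}=O\bigl(t^{1/4}(\log t)^{3/4}\bigr).$$
Since $(1-\eta)^{-2}=1+O(t^{-2})$, part (ii) follows from Lemma~\ref{lem:poisson}.
\end{proof}

\end{document}
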